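# Trapped in a tie: Optimistic and randomized self-play in dueling bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two standard self-play reductions from dueling bandits to stochastic multi-armed bandits. Ailon, Karnin and Joachims (2014) conjectured that *Sparring*, in which two bandit algorithms duel each other, inherits the regret guarantees of those algorithms. We disprove the conjecture for UCB. For every exploration constant, and on every instance with a Condorcet winner and no deterministic comparisons, the expected regret is at least $T^{1/2-o(1)}$. We then show that *SelfSparring*, in which Thompson sampling duels itself, has logarithmic regret on every instance with a Condorcet winner, and we find its exact leading constant. For pairwise duels with utility-based preferences, this constant equals the information-theoretic lower bound. Both results come from estimating the probability of a late departure from the strict equilibrium of the underlying zero-sum game.

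## 1 Introduction

Learning from preferences by self-play takes the following form:

1. A bandit algorithm proposes an arm for each side of a comparison.
2. The arms are compared, and a noisy verdict names the winner.
3. The winner receives reward 1, the loser receives reward 0, and a new round begins.

Ailon, Karnin and Joachims [3] introduced this scheme, with a separate algorithm on each side, under the name *Sparring*. It was the best method in all their experiments. They conjectured that its regret is asymptotically bounded, up to a small overhead, by the combined regret bounds of the two bandit algorithms, and they listed proving or refuting this as an open problem. For UCB [4], their basic example, the conjecture predicts regret $O(\log T)$.

The difficulty is that neither side faces a stationary environment. The two sides play a zero-sum game, and an arm that beats all others gives a strict Nash equilibrium of that game. Near this equilibrium, each side sees almost stationary rewards. However, a departure at round $t$ can cost regret of order $t$, so the expected regret depends on how fast the probability of departure decays.

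**Our contributions.** We show that optimism and posterior sampling behave very differently in this respect.

a) *SelfSparring with Thompson sampling settles.* The probability that it is away from equilibrium at any time after round $t$ is $O(t^{-1-\gamma})$ for some $\gamma>0$. This determines its regret to first order, for any number of arms compared per round and without any transitivity assumption.

b) *Sparring with UCB can be trapped arbitrarily late.* With probability at least $T^{-1/2-o(1)}$, both sides play the same inferior arm for $T^{1-o(1)}$ of the first $T$ rounds. The Sparring conjecture is therefore false.

**Related work.** Earlier results fall into two groups.

**I. Separate learners.** Sparring inherits adversarial regret bounds [3]. Zimmert and Seldin [15] proved logarithmic regret for Sparring with Tsallis-INF in the linear utility model. Saha and Gaillard [13] extended this to Condorcet winners, and Ito et al. [9] treated general zero-sum games. These results use the adversarial guarantees of the base algorithm. Experiments in [15] show that UCB and Thompson sampling can perform badly in externally designed nonstationary environments, which leaves open what happens in self-play. Synchronization of deterministic index policies has been observed in multi-player bandits [5] and in pricing [8]. In our setting, it occurs at arbitrarily late times despite the noise.

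**II. A shared learner.** Sui et al. [14] introduced SelfSparring. They state an asymptotic $O(K\log T/\Delta)$ bound for totally ordered arms under "approximate linearity", a strengthening of strong stochastic transitivity. We remove both assumptions and identify the constant. Komiyama et al. [10] proved the asymptotic lower bound for dueling bandits and attained it with algorithms that keep statistics for all pairs of arms. Our constant is that of their RMED1, while SelfSparring keeps only two counters per arm. Abe et al. [1] study a different form of Thompson sampling, which samples and solves a whole payoff matrix.

**Proof techniques.** For the positive result, we bound the probability of leaving a neighborhood of a strict equilibrium by a maximal inequality, as Giannou et al. [7] do for regularized learning. We need a bound that is summable over time, and we obtain it by tilting a mixture likelihood ratio in the sense of Robbins [12]. We also compare posterior samples with a fixed threshold, following Agrawal and Goyal [2]. For the negative result, we construct an event on which the two exploration schedules coincide, and we estimate its probability directly.

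## 2 Preliminaries

**Preferences.** There are $K\ge2$ arms. Arm $i$ beats arm $j$ with probability $P_{ij}=1-P_{ji}$, so $P_{ii}=1/2$. Throughout, arm 1 is a *Condorcet winner*:
$$\Delta_i:=P_{1i}-\tfrac12>0\qquad\text{for all } i\ne1 .$$
Equivalently, $(1,1)$ is a strict equilibrium of the game with matrix $P$. We put $\Delta_1=0$ and $\Delta=\min_{i\neq1}\Delta_i$.

**Regret.** In each round, one arm is placed in each of $m\ge2$ *seats*, with repetitions allowed. Every pair of seats duels once, and the outcomes are independent given the arms. The usual dueling bandit is the case $m=2$. If seat $j$ holds arm $I_{u,j}$ in round $u$, the regret is
$$R_T=\frac1m\sum_{u=1}^T\sum_{j=1}^m\Delta_{I_{u,j}} .$$

**Notation.** We write $\mathrm{kl}$ for the Bernoulli relative entropy and $x_+=\max(x,0)$. The letters $c,C$ denote positive constants that may change from line to line. They may depend on the instance and on fixed parameters, but not on time. We write $x\asymp y$ if $cy\le x\le Cy$.

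## 3 Regret minimization by self-play

**Model 1 (SelfSparring with Thompson sampling [14]).** Let $w_i$ and $l_i$ count the past wins and losses of arm $i$. Each seat independently draws $\theta_i\sim\mathrm{Beta}(w_i+1,l_i+1)$ for every $i$ and takes the arm with the largest draw. Each duel adds one win to the winning arm and one loss to the losing arm, also when the two arms coincide. This is IndSelfSparring with learning rate 1 and all-pairs feedback. We write $p_i(u)$ for the conditional probability that a given seat takes arm $i$ in round $u$.

**Model 2 (Sparring with UCB [3]).** Here $m=2$, and the left and right seats keep separate counts. Fix $\alpha>0$. In round $s$, each seat takes an arm maximizing
$$\frac{w_i}{w_i+l_i}+\sqrt{\frac{\alpha\log s}{w_i+l_i}},$$
computed from its own counts. Unplayed arms have index $+\infty$. Ties are broken by any fixed rule, which may use independent randomness.

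## 4 Analysis and Results

### 4.1 Settling times

**Definition 1.** In Model 1, fix $\delta\in(0,1/2)$. Round $u$ is *calm* if $p_1(u)\ge1-\delta$. The *settling time* $\tau_\delta$ is the supremum of the rounds that are not calm.

Almost sure convergence to equilibrium says only that $\tau_\delta<\infty$. To control expected regret, we will show that $\mathbb E\tau_\delta<\infty$.

### 4.2 Main results

> **Main Theorem (informal).** SelfSparring with Thompson sampling has logarithmic expected regret. Sparring with UCB has polynomial expected regret.

**Theorem 1.** *Consider Model 1 with any $m\ge 2$ and any instance with a Condorcet winner.*

*(a) There is $\gamma>0$ such that $\mathbb P(\tau_\delta\ge t)=O(t^{-1-\gamma})$ for every $\delta\in(0,1/2)$.*

*(b) The expected regret satisfies*
$$\lim_{T\to\infty}\frac{\mathbb E R_T}{\log T}=\frac1{m(m-1)}\sum_{i\ne1}\frac{\Delta_i}{\mathrm{kl}(P_{i1},1/2)} .$$

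**Theorem 2.** *Consider Model 2 with any $\alpha>0$ and any instance with a Condorcet winner and $0<P_{ij}<1$ for all $i,j$. For all large $T$,*
$$\mathbb P\Big(R_T\ge \frac{cT}{\log^4T}\Big)\ge T^{-1/2}\exp\big(-C\sqrt{\log T}\,\log\log T\big).$$
*In particular, $\mathbb E R_T\ge T^{1/2-o(1)}$.*

**Corollary 1.** *The Sparring conjecture is false, already for two arms.*

*Proof.* In the linear model of [3], $P_{ij}=(1+v_i-v_j)/2$ for mean utilities $v_i$, and the expected regret is $2\,\mathbb E R_T$. The UCB policy of [3] is that of Model 2 with $\alpha>1$, and it has regret $O(\log T)$ on stochastic bandits. Apply Theorem 2 to any utilities in $(0,1)$ with a unique maximum. ∎

**Corollary 2.** *Let $m=2$, and suppose $P_{ij}\ge P_{i1}$ for all $i\neq 1$ and all $j$. Then SelfSparring is asymptotically optimal, including the constant. The condition holds in every utility model with a monotone link.*

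*Proof.* By [10, Theorem 2], an algorithm with regret $o(T^a)$ for all $a>0$ on all Condorcet instances satisfies
$$\liminf_{T\to\infty}\frac{\mathbb E R_T}{\log T}\ge\sum_{i\ne1}\ \min_{j:\,P_{ij}<1/2}\frac{\Delta_i+\Delta_j}{2\,\mathrm{kl}(P_{ij},1/2)} .$$
Under the hypothesis, each minimum is attained at $j=1$. ∎

## 5 Our Techniques

### 5.1 Why posterior sampling settles

In Model 1, total wins equal total losses. This conservation law gives the inequality $p_i\le2/L_i$, where $L_i$ is the Bayes factor for "arm $i$ loses more often than it wins" against a fair coin. The inequality holds in every state, whatever the preferences among inferior arms.

Using it, we show that the process very probably comes close to equilibrium before round $t$, in a state where each rarely played arm has $L_i\ge t^{1-\gamma}$. Only such an arm can cause a later departure. Its Bayes factor must first rise to this level and then fall back to a constant. One supermartingale accounts for the cost of both moves, which gives an exponent larger than 1. The proof is in Appendix A.

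### 5.2 Why optimism is trapped

Under UCB, an inferior arm with $n$ plays and net score $D<0$ is next tried near round $t=\exp(D^2/4\alpha n)$. Only polylogarithmically many states are relevant, so the two copies of arm 2 have a fair chance of being in the same one.

Usually, the noise in the $(1,1)$ duels still separates the two exploration times. With probability at least $t^{-1/2-o(1)}$, this noise stays small enough for them to nearly coincide. Once arm 2 meets itself, both copies win half their duels. This is enough to keep both indices above those of arm 1 for $t^{1-o(1)}$ rounds. The proof is in Appendix B.

## 6 Discussion

The event behind Theorem 2 is rare, so the theorem is consistent with the good empirical performance of Sparring. It shows that a logarithmic guarantee for stochastic bandits need not survive self-play, even at a strict equilibrium.

We do not prove a matching upper bound for UCB, and the lower-order terms in Theorem 1 are not explicit. Our positive result also uses the shared counts, so it does not cover Sparring with two separate Thompson samplers.

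## Appendix A. Proof of stability of SelfSparring

Quantities with argument $u$ are evaluated just before round $u$. Put $a=1-p_1$ and
$$\nu_i=w_i+l_i+2,\qquad D_i=w_i-l_i,\qquad \mu_i=\frac12+\frac{D_i}{2\nu_i}.$$
Thus $\mu_i$ is the posterior mean, and $\sum_iD_i=0$. Let $N_i(u)$ count the rounds before $u$ in which arm $i$ is seated. Such a round raises $\nu_i$ by between $1$ and $m^2$, and changes $D_i$ by at most $m^2$. Define
$$g_i(x)=(2x)^{w_i}(2-2x)^{l_i},\qquad L_i=2\int_0^{1/2}g_i(x)\,dx,\qquad \bar L_i=\max(L_i,1).$$
One round multiplies $g_i$ by at most $2^{m^2}$. Since $4x(1-x)\le1$, we also have $L_i\le2^{(-D_i)_+}$. Probabilities involving the draws $\theta_i$ are conditional on the current counts.

### A.1 Posterior estimates

**Lemma A.1.** *For any arm, with its index omitted:*

1. $\mathbb P(\pm(\theta-\mu)\ge x)\le e^{-2\nu x^2}$ *for $x\geq 0$.*
2. *For $y\in[2/5,3/5]$, we have* $\mathbb P(\theta>y)\ge c\,e^{-C\nu(y-\mu)_+^2}$ *and* $\mathbb P(\theta<y)\ge c\,e^{-C\nu(\mu-y)_+^2}$.
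3. $g\le\nu\bar L$ *on $[0,1/2]$, and* $D\ge-\sqrt{2\nu\log(\nu\bar L)}$.
4. $\mathbb P\big(\theta>\tfrac12+\tfrac1{8\nu}\big)\ge c/(\nu\bar L)$.

*Proof.* Part 1 holds because $\mathrm{Beta}(b,b')$ is sub-Gaussian with variance proxy $1/(4(b+b'+1))$ [11].

The density of $\theta$ is
$$f(x)=\frac{g(x)}{\int_0^1g}=(\nu-1)\binom{w+l}{w}x^w(1-x)^l\le\nu .$$
Stirling's formula and $\mathrm{kl}(p,x)\le(p-x)^2/(x(1-x))$ give $f(x)\ge c\sqrt\nu\,e^{-C\nu(x-\mu)^2}$ on $[1/4,3/4]$. If $\mu\le2/3$, integrate over the interval of length $1/(12\sqrt\nu)$ starting at $\max(y,\mu)$. If $\mu>2/3$, Markov's inequality for $1-\theta$ gives $\mathbb P(\theta>3/5)\ge1/6$. This and symmetry prove part 2.

If $D\ge0$, then $g\le1$ on $[0,1/2]$, which gives part 3, and part 4 follows from part 2.

If $D<0$, then $g(x)\ge g(1-x)$ for $x\le1/2$, so $f\ge g/L$. Hence $\max g\le\nu L$, while Pinsker's inequality gives $\max g\ge e^{D^2/2\nu}$. This proves part 3. Part 4 follows because $g\ge(1-\frac1{2\nu})^\nu\ge\frac12$ on $[\frac12,\frac12+\frac1{4\nu}]$. ∎

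**Lemma A.2.** *In every state, $p_i\le2/L_i$ for every arm $i$. Consequently, $\mathbb E\,L_i(u)^k\le C_ku^k$ for each integer $k\ge1$.*

*Proof.* If $D_i\ge0$, then $L_i\le1$ and the first claim is trivial. Otherwise, let $J=\{j:D_j>0\}$, and let $F_j$ be the distribution function of $\theta_j$. For $0\le x<y<1/2$, log-concavity gives
$$\frac{f_j(y-x)}{f_j(1/2-x)}\le\frac{f_j(y)}{f_j(1/2)}=g_j(y).$$
Multiplying by $f_j(1/2-x)$ and integrating in $x$ yields $F_j(y)\le g_j(y)$. Therefore
$$p_i\le\int_0^1f_i\prod_{j\in J}F_j\le f_i(\tfrac12)\Big[\int_0^{1/2}g_i\prod_{j\in J}g_j+\int_{1/2}^1g_i\Big].$$
The first integrand is at most 1 because $D_i+\sum_{j\in J}D_j\ge0$. The second is at most 1 because $D_i<0$. So $p_i\le f_i(1/2)\le2/L_i$.

Arm $i$ is seated with probability at most $mp_i$. The conditional expected increment of $L_i^k$ is therefore at most $C_kL_i^{k-1}$, and the moment bound follows by induction on $k$. ∎

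### A.2 Martingale estimates

Call a round *clean for $i\ne1$* if one seat holds $i$ and all other seats hold arm 1. This has probability $mp_ip_1^{m-1}$. In a calm round, given that $i$ is seated, the round is thus clean with probability at least $1-m\delta$.

**Lemma A.3.** *There are $\delta_0>0$, $\beta>1$ and $\lambda_i>1$ with the following property. If $\delta\le\delta_0$ and $i\ne1$, then neither*
$$\lambda_i^{D_i}\beta^{N_i}\qquad\text{nor}\qquad L_i\lambda_i^{D_i}\beta^{N_i}$$
*increases in conditional expectation during a calm round.*

*Proof.* Let $q=P_{i1}<1/2$. Since $4q(1-q)<1$, we can choose $\lambda_i>1$ with
$$\rho:=\max\{2q\lambda_i,\ 2(1-q)/\lambda_i\}<1 .$$
A duel against arm 1 multiplies $g_i(x)\lambda_i^{D_i}$ by a factor with mean
$$2q\lambda_ix+2(1-q)(1-x)/\lambda_i\le\rho .$$
Given that $i$ is seated in a calm round, the factor for the whole round has mean at most $\rho+m\delta(2\lambda_i)^{m^2}$. This is at most $1/\beta$, for all $i$, if $\delta_0$ and $\beta-1$ are small enough. Now take $x=1/2$ for the first process, and integrate over $x\in[0,1/2]$ for the second. ∎

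It suffices to prove Theorem 1(a) for $\delta\le\delta_0$. Choose $\varepsilon>0$ with $2^\varepsilon(1-2\Delta)\le1$. Then fix any $\gamma>0$ such that
$$\gamma\le\frac14,\qquad \gamma\le\frac{\log\beta}{12m^2},\qquad(1-\gamma)(1+\varepsilon)\ge1+\gamma .$$
Below, $t$ is a large power of two, and $\sum_v^u$ denotes a sum over the rounds $v,\dots,u-1$.

**Lemma A.4.** *There is an event $E_t$ of probability at least $1-Ct^{-1-\gamma}$ on which, for all $1\le v\le u\le2t$ and all arms $i$:*

- **(E1)** $L_i(u)\le ut^\gamma$ *and* $L_1(u)\le t^{1-\gamma}$.
- **(E2)** $\frac12\sum_v^up_i-C\log t\le N_i(u)-N_i(v)\le2m\sum_v^up_i+C\log t$.
- **(E3)** $D_1(u)-D_1(v)\ge c\sum_v^ua(1-a)-C\log t$.
- **(E4)** *If $i\ne1$ and the rounds $v,\dots,u-1$ are calm, then* $D_i(u)-D_i(v)\le C\log t-c\,(N_i(u)-N_i(v))$.

*Proof.* The first bound in (E1) follows from Lemma A.2 with $k\ge3/\gamma$, Markov's inequality and a union bound.

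For the second, fix $x\le1/2$. A duel between arm 1 and an arm $j\ne1$ multiplies $g_1(x)^{1+\varepsilon}$ by a factor with mean
$$P_{1j}(2x)^{1+\varepsilon}+P_{j1}(2-2x)^{1+\varepsilon}.$$
This is convex in $x$, and it is at most 1 at both $x=0$ and $x=1/2$. A duel of arm 1 against itself also contributes a factor at most 1. So $2\int_0^{1/2}g_1^{1+\varepsilon}$ is a supermartingale starting at 1. It dominates $L_1^{1+\varepsilon}$ by Jensen's inequality, and the maximal inequality gives
$$\mathbb P\big(\sup_uL_1(u)>t^{1-\gamma}\big)\le t^{-1-\gamma}.$$

Each remaining bound follows from Markov's inequality at level $t^4$ for an exponential supermartingale started at $v$, with a union bound over $v,u,i$.

- For (E2), use the usual Bernoulli supermartingales. The seating probability lies in $[p_i,mp_i]$.
- For (E3), arm 1 meets another arm with probability at least $a(1-a)$, and wins each such duel with probability at least $\frac12+\Delta$. So $\exp(-\eta D_1+c\sum a(1-a))$ is a supermartingale for suitable $\eta,c>0$.
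- For (E4), use Lemma A.3, stopping at the first round that is not calm. ∎

On $E_t$, Lemma A.1(3) and (E1) give $D_i\ge-C\sqrt{t\log t}$ for every arm. Since $\sum_iD_i=0$, and by (E3),
$$|D_i(u)|\le C\sqrt{t\log t}\quad(u\le2t),\qquad \sum\nolimits_1^{2t}a(1-a)\le C\sqrt{t\log t}. \tag{A.1}$$
The rounds with $\nu_i\le x$ form an initial segment in which $i$ is seated at most $x$ times. So (E2) also gives
$$\sum_{u<t:\ \nu_i(u)\le x}p_i(u)\le2x+C\log t. \tag{A.2}$$

### A.3 Approaching the equilibrium

Call an arm $i\ne1$ *small* if $\nu_i\le\log^{3/2}t$. Call a round *deep* if
$$a\le t^{-1/4},\qquad \nu_1\ge t/\log^3t,\qquad L_i\ge t^{1-\gamma}\ \text{ for every small arm } i.$$

**Lemma A.5.** *On $E_t$, some round before $t$ is deep.*

*Proof.* **Step 1: Arm 1 is played often.** Call an arm *light* if $\nu_i\le t/(100K)$. By (A.2), the light arms have total probability at most $1/4$ in all but $t/10$ of the rounds before $t$. Let $U$ be the set of rounds where this holds.

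Put $y=\frac12+t^{-1/2}\log t$. By (A.1) and Lemma A.1(1), an arm that is not light has a draw above $y$ with probability $o(1)$. So $\mathbb P(\max_j\theta_j\le y)\ge1/2$ in rounds of $U$. By independence of the draws,
$$p_1\ge\tfrac12\,\mathbb P(\theta_1>y)\qquad\text{on }U.$$

Suppose that $\nu_1(t/2)\le\log^2t$. Lemma A.1(4) and (E1) give $p_1\ge ct^{\gamma-1}/\log^2t$ on $U\cap[1,t/2)$, which contradicts (A.2). Hence $\nu_1(t/2)>\log^2t$.

Suppose next that $\nu_1(t)\le t/\log^2t$. By (E3), $D_1\ge-C\log t$, so $\nu_1(y-\mu_1)_+^2\le C$ on $[t/2,t)$. Lemma A.1(2) gives $p_1\ge c$ on $U\cap[t/2,t)$, again contradicting (A.2). Hence $\nu_1(t)>t/\log^2t$.

**Step 2: Selecting the round.** By Step 1 and (E2), the sum of $p_1(u)$ over rounds $u<t$ with $\nu_1(u)\ge t/\log^3t$ is at least $ct/\log^2t$.

By (A.1), rounds with $a>t^{-1/4}$ contribute at most $t^{4/5}$ to this sum. By (A.2), there are $O(t/\log^{5/2}t)$ rounds in which some small arm has $p_i>t^{-1}\log^4t$. Some round $d<t$ therefore satisfies the first two conditions of depth and has $p_i\le t^{-1}\log^4t$ for every small arm.

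At this round, $\mu_1\le\frac12+t^{-1/3}$ by (A.1). For a small arm $i$, put $y_i=\frac12+\frac1{8\nu_i}$. Then
$$\mathbb P\big(\max_{j\ne i}\theta_j\le y_i\big)\ge\mathbb P(\theta_1\le y_i)-a\ge\tfrac12 .$$
Lemma A.1(4) gives $p_i\ge c/(\nu_i\bar L_i)$, and so $L_i\ge t^{1-\gamma}$. ∎

### A.4 Leaving the equilibrium

**Lemma A.6.** *On $E_t$, let $d<t$ be deep. Suppose that the first round $\sigma>d$ that is not calm satisfies $\sigma<2t$. Then every arm $i\ne1$ with $p_i(\sigma)\ge\delta/K$ is small at round $d$.*

*Proof.* Suppose that $\nu_i(d)>\log^{3/2}t$. Fix $z$ with $2e^{-2z^2}<\delta/K$, and put
$$y=\mu_1(\sigma)-\frac z{\sqrt{\nu_1(\sigma)}},\qquad Q=\nu_i(y-\mu_i)=\nu_i\big(y-\tfrac12\big)-\frac{D_i}2 .$$
By (A.1), $|y-\frac12|\le t^{-1/3}$. Since $\mathbb P(\theta_i>\theta_1)\ge\delta/K$ at round $\sigma$, Lemma A.1(1) forces $Q(\sigma)\le z\sqrt{\nu_i(\sigma)}$.

Take any $v\in[d,\sigma)$ with $\sigma-v\le t^{2/3}$, and let $h=N_i(\sigma)-N_i(v)$. By (E4),
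$$Q(v)\le z\sqrt{\nu_i(v)}+zm\sqrt h+m^2ht^{-1/3}-ch+C\log t\le z\sqrt{\nu_i(v)}+C\log t .$$
Thus $\nu_i(y-\mu_i)_+^2\le C\sqrt{\log t}$ at round $v$.

For arm 1, (E3) and (A.1) give
$$\mu_1(v)-\mu_1(\sigma)\le\frac{C\log t}{\nu_1(v)}+\frac{Ct^{2/3}\sqrt{t\log t}}{\nu_1(v)^2}\le t^{-3/4}.$$
Thus $\nu_1(\mu_1-y)_+^2\le C$ at round $v$. By Lemma A.1(2),
$$a(v)\ge\mathbb P(\theta_i>y)\,\mathbb P(\theta_1<y)\ge e^{-C\sqrt{\log t}} .$$
This fails at $v=d$, so $\sigma-d>t^{2/3}$. But then $\lfloor t^{2/3}\rfloor$ calm rounds have $a\ge e^{-C\sqrt{\log t}}$, contradicting (A.1). ∎

### A.5 Proof of Theorem 1

**Part (a).** Let $\pi_k$ be the probability that some round in $[2^k,2^{k+1})$ is not calm. Put $t=2^k$, and let $d$ be the first deep round, which is a stopping time.

Suppose that $E_t$ holds and that some round in $[t,2t)$ is not calm. Then $d<t$, and we may take $\sigma$ and $i$ as in Lemma A.6. Round 1 is not calm, so the last non-calm round before $d$ lies in $[2^j,2^{j+1})$ for some $j<k$. We bound the probability of this situation for fixed $i$ and $j$.

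Define the stopping times
$$s=\min(2^{j+1},d),\qquad s'=\inf\{u\ge s:D_i(u)\le0\}.$$
In the situation above, all rounds in $[s,\sigma)$ are calm, and $s'\le d$ because $L_i(d)>1$. Moreover, $L_i(s')\le2^{j+1}t^\gamma$. This is (E1) if $s'=s$, and it follows from $L_i(s'-1)\le1$ otherwise. So the following event occurs:
$$B=\{s'\le\min(d,t),\ \ L_i(s')\le2^{j+1}t^\gamma,\ \text{ some round in }[2^j,s)\text{ is not calm}\}.$$
It is determined at time $s'$, and $\mathbb P(B)\le\pi_j$.

On $B$, consider for $u\ge s'$ the process
$$Y(u)=L_i(\min(u,d))\;\lambda_i^{D_i(u)-D_i(s')}\;\beta^{N_i(u)-N_i(s')},$$
stopped at the first non-calm round from $s'$ on. By Lemma A.3, it is a nonnegative supermartingale, and its initial value is at most $2^{j+1}t^\gamma$.

We claim that $Y(\sigma)\ge t^{1+2\gamma}$ in the situation above. Put $h=N_i(\sigma)-N_i(d)$. Lemma A.2 gives $L_i(\sigma)\le2K/\delta$, and $\nu_i(\sigma)\le\log^{3/2}t+m^2h$ because $i$ is small at $d$. By Lemma A.1(3),
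$$D_i(\sigma)\ge-C\nu_i(\sigma)^{3/5}\ge-C\log^{9/10}t-Ch^{3/5}.$$
On the other hand, $D_i(d)\le-\log_2L_i(d)\le-\log t$. Since $D_i(\sigma)-D_i(d)\le m^2h$, we get $h\ge(\log t)/(2m^2)$ for large $t$. It follows that $\lambda_i^{D_i(\sigma)}\ge\beta^{-h/2}$, and so
$$Y(\sigma)\ge t^{1-\gamma}\beta^{h/2}\ge t^{1+2\gamma}.$$

By the maximal inequality, the situation has probability at most $2^{j+1}\pi_jt^{-1-\gamma}$. Summing over $i$ and $j$, and adding $\mathbb P(E_t^c)$, gives
$$2^k\pi_k\le C2^{-\gamma k}S_k,\qquad S_k:=1+\sum_{j<k}2^j\pi_j .$$
Hence $S_{k+1}\le(1+C2^{-\gamma k})S_k$, so $S_k$ is bounded and $\pi_k\le C2^{-(1+\gamma)k}$. Summing over $k$ proves (a).

**Part (b), upper bound.** Fix $i\ne1$ and put $q=P_{i1}$. Let $V_T=\sum_{u\le T}m\,\mathbb Ep_i(u)$ be the expected number of seats given to $i$. Then $\mathbb E\nu_i(T+1)=2+(m-1)V_T$, and arm $i$ contributes $\Delta_iV_T/m$ to $\mathbb ER_T$.

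Take $x\in(0,1/2)$ close enough to $q$ that
$$\kappa:=q\log(2x)+(1-q)\log(2-2x)>0 .$$
In a clean round, $\log g_i(x)$ has mean increment $(m-1)\kappa$. In a calm round, its mean increment is therefore at least $mp_i\big((m-1)\kappa-C_x\delta\big)$, where $C_x$ does not depend on $\delta$. All increments are bounded, and $\mathbb E\tau_\delta<\infty$ by (a). Using Lemma A.1(3), Jensen's inequality and Lemma A.2, we obtain
$$\big((m-1)\kappa-C_x\delta\big)V_T-C\le\mathbb E\log g_i(x)\le\log(2+mV_T)+\log(CT),$$
where $g_i$ is evaluated after round $T$. Let $T\to\infty$, then $\delta\to0$, and then $x\to q$. This gives
$$\limsup_{T\to\infty}\frac{V_T}{\log T}\le\frac1{(m-1)\,\mathrm{kl}(q,1/2)} .$$

**Part (b), lower bound.** By Borel–Cantelli and Lemma A.5, almost surely every large dyadic $t$ has a deep round $d<t$. At that round, $\nu_i>\log^{3/2}t$ or $L_i\ge t^{1-\gamma}$. In particular, $\nu_i\to\infty$.

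By (a), $p_1\to1$ almost surely. The conditional probability that a round seating $i$ is clean thus tends to 1, and the martingale strong law gives $w_i/\nu_i\to q$. Consequently,
$$\log L_i\le\log\max g_i=\nu_i\big(\mathrm{kl}(q,1/2)+o(1)\big).$$
It follows that $\liminf\nu_i(T)/\log T\ge(1-\gamma)/\mathrm{kl}(q,1/2)$ almost surely. Since $\gamma$ may be arbitrarily small, Fatou's lemma gives the matching lower bound on $V_T$. ∎

## Appendix B. Proof of instability of Sparring with UCB

Put $A=4\alpha$. Within a seat, the *state* of an arm is $(n,D)$, where $n$ counts its plays and its *score* $D$ is wins minus losses. After an increasing affine change, its index in round $s$ is
$$I(n,D,s)=\frac Dn+\sqrt{\frac{A\log s}n}.$$
We call $D^2/n$ the *ratio* of the state. If $D<0$, the index has the sign of $A\log s-D^2/n$.

A *challenger* is an arm $i\ne1$ in a specified seat. A *clash* is a round in which both seats play challengers.

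We generate the duels from independent sequences of outcomes, one for each ordered pair of arms. Let $M_k$ be the left seat's net score in the first $k$ duels of type $(1,1)$. This is a simple random walk. Each challenger has a walk $X_k$, its net score in its first $k$ duels against arm 1. This walk has drift at most $-2\Delta$.

Define $\varphi_{n,D}(s)=sI(n,D,s)-\sqrt{As\log s}$. If arm 1 has $s-O(\log s)$ plays and score $x=O(s^{2/3})$, a direct expansion gives
$$s\,\big(\text{index of arm 1}-I(n,D,s)\big)=x-\varphi_{n,D}(s)+o(1). \tag{B.1}$$

### B.1 Accidental clashes

Call $s$ a *near miss* if there are states $(n,D)$ and $(n',D')$ with $1\le n,n'\le\log^2s$ such that
$$|\varphi_{n,D}(s)-M_s|\le\log^2s\qquad\text{and}\qquad|\varphi_{n',D'}(s)+M_s|\le\log^2s .$$
This property depends only on $M$.

**Lemma B.1.** *For large $u$, the interval $[u,2u]$ contains a near miss with probability at most $u^{-1/2}\log^Cu$.*

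*Proof.* There are $O(\log^8u)$ pairs of states, so fix one. On $[u,2u]$, the function $(\varphi_{n,D}(s)+\varphi_{n',D'}(s))/s$ has derivative at least $c/(u\log^{3/2}u)$. At a near miss, its absolute value is $O(u^{-1}\log^2u)$. This leaves a deterministic set of $O(\log^{7/2}u)$ possible rounds. At each of them, $M_s$ must lie in a given interval of length $O(\log^2u)$, which has probability $O(u^{-1/2}\log^2u)$. ∎

### B.2 Aligning the two seats

**Lemma B.2.** *For every large $T$, there is a state $(n,D)$ with $D<0$, $n\asymp\log T$ and*
$$t:=\exp\big(D^2/(An)\big)\in[cT,T/2]$$
*such that the following holds. Put $r=A\log t$, $H=t/\log^3t$ and $t_0=\lfloor t-H\rfloor$. With probability at least $\log^{-C}T$, at the start of round $t_0$:*

1. *both copies of arm 2 are in state $(n,D)$;*
2. *every other challenger has at most $C\log t$ plays, a negative score, and ratio at least $r+c/\log^2t$;*
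3. *both copies of arm 1 have scores of absolute value at most $2\sqrt H$.*

*Proof.* **Step 1: Preventing clashes.** Choose $k_0$ so that, with probability at least $3/4$, we have $|M_k|\le k^{2/3}$ for all $k\ge k_0$. Then take a large constant $s_0$. Let $G_u$ be the event that $|M_k|\le k^{2/3}$ for $k_0\le k\le u$ and that $[s_0,u]$ contains no near miss. By Lemma B.1, $\mathbb P(G_\infty)\ge1/2$. Consider the following conditions.

- **(C1)** The left seat wins the first $s_0$ duels of every pair of challengers, and every walk $X$ starts with $s_0$ losses.
- **(C2)** Every walk $X$ satisfies $X_k\le-\Delta k$ for all $k$.

We claim that under $G_u$, (C1) and (C2), no round $s\in[s_0,u]$ is a clash, and challengers are played at most $C\log s$ times up to such a round. Here $C$ does not depend on $s_0$.

Suppose inductively that $[s_0,s)$ contains no clash. Then the left seat has won all clashes before $s$. A copy of arm 1 with $N$ plays has score at least $-k_0-N^{2/3}$. Its index is therefore at least $-\Delta/2$ from some round $s_1>K$ on, with $s_1$ independent of $s_0$. Indeed, the mean term suffices when $N$ is large, and the bonus term suffices when $N$ is bounded.

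A challenger played in state $(n',D')$ during $[s_1,s]$ must thus have
$$D'\ge-\Delta n'/2-\sqrt{An'\log s}.$$
In the right seat, $D'\le-\Delta n'$, so $n'\le C\log s$. There have therefore been at most $C\log s$ clashes. In the left seat, it follows that $D'\le C\log s-\Delta n'$, and again $n'\le C\log s$.

Suppose that round $s$ is a clash. The left seat's current run of challengers began at a round $s'=s-O(\log s)$, with a challenger in some state $(n',D')$. Arm 1 was weakly preferred to this state in round $s'-1$, and the reverse holds in round $s'$. In both rounds, the score of arm 1 is $M_s+O(\log s)$. The derivative of $\varphi_{n',D'}$ is $O(\sqrt{\log s})$, so (B.1) gives
$$|\varphi_{n',D'}(s)-M_s|=O(\log^{3/2}s).$$
The same argument applies to the right seat, with $-M_s$. For large $s_0$, this makes $s$ a near miss, a contradiction. The claim follows.

**Step 2: Choosing the common state.** Under (C1), the rounds before $s_0$ are determined by $M$ and the tie-breaking randomness. We may therefore add to every $G_u$ the requirement that each challenger take part in a specified number of clashes before $s_0$, while keeping $\mathbb P(G_\infty)\ge c$. Let $\chi$ and $\chi'$ be these numbers for the left and right copies of arm 2. By Step 1, both are at most $s_0/3$. We also require:

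- **(C3)** After the initial losses, the left copy's walk has $\chi'$ further losses, and the right copy's walk has $\chi$ wins.

Both copies then finish their prescribed steps in the state $(s_0+\chi+\chi',\ \chi-\chi'-s_0)$. Conditions (C1) and (C3) have constant positive probability.

The unprescribed remainders $\widetilde X$ of the walks are independent of one another, of $M$ and of the tie-breaking randomness. Call a remainder *steep* if $\widetilde X_k\le-\Delta k$ for all $k$. This has positive probability, and (C2) holds if all remainders are steep. In the absence of further clashes, each remainder determines its challenger's later sequence of states. If the remainder is steep, all these states have negative scores.

For arm 2, consider the first of these states with ratio at least $A\log(T/2)-2$. One step raises the ratio by at most 2. For a steep remainder, this state has $\asymp\log T$ plays, so it has $O(\log^2T)$ possible values. Let $(n,D)$ be the most likely one given steepness. Then $t\in[cT,T/2]$. With probability at least $c/\log^4T$, both remainders for arm 2 are steep and lead to $(n,D)$.

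Now consider a copy of an arm $i\ge3$. If its ratio equals $r=D^2/n$ after $n'$ plays, then $n'\ge r$ and $nn'$ is a perfect square. The square roots of such values $n'$ are at least 1 apart. The local bound for binomial probabilities shows that the ratio ever equals $r$ with probability at most
$$\sum_{n'}\frac C{\sqrt{n'}}\exp\Big(-c\big(\sqrt r-2\Delta_i\sqrt{n'}\big)^2\Big)=O(r^{-1/2}).$$
So, with probability at least $c$, all other remainders are steep and never give ratio exactly $r$.

**Step 3: Controlling $M$.** The event $G_{\lfloor t_0/2\rfloor}\cap\{|M_{\lfloor t_0/2\rfloor}|\le C\sqrt t\}$ has probability at least $c$ for a suitable $C$. The local limit theorem, Lemma B.1 and Hoeffding's inequality give
$$\mathbb P\big(G_{t_0},\ |M_{t_0}|\le\sqrt H\big)\ge c\sqrt{H/t}-t^{-1/3}\ge c\log^{-3/2}t .$$
By independence, this event and all the requirements of Step 2 hold together with probability at least $\log^{-C}T$. Assume from now on that they do.

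**Step 4: The states are reached on time.** A challenger's *resting state* is the first state in its sequence with ratio at least $r$. It has between $r$ and $C\log t$ plays, and for arm 2 it is $(n,D)$. Distinct ratios with denominators at most $C\log t$ differ by at least $c/\log^2t$.

For $s_0\le s\le t_0$, arm 1 has index $O(s^{-1/3})$ in absolute value. A resting state can occur only in rounds $s>r$. Its index is at most $-c$ if $s\le\sqrt t$, and at most $-c/\log^4t$ if $s\le t_0$. So no challenger leaves its resting state by round $t_0$.

In the last $\lceil\log^2t\rceil$ rounds before $t_0$, we have $A\log s\ge r-C/\log^3t$. Every state preceding a resting state then has index at least $c/\log^3t$. In these rounds, a seat plays a challenger that is not yet resting whenever it has one. Only $O(\log t)$ such plays are possible, so all challengers are resting at round $t_0$.

This proves items 1 and 2. Item 3 holds because the scores of arm 1 are $\pm M_{t_0}+O(\log t)$. ∎

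### B.3 Synchronizing the exploration

Condition on any history satisfying Lemma B.2. Up to round $t+H$, challengers other than arm 2 have index at most $-c/\log^3t$. In all scenarios below, arm 1 has index $O(t^{-1/3})$ in absolute value, so those challengers are never played.

Write the left and right scores of arm 1 as $b+y$ and $b-y$. All scores sum to zero, so $b=O(\log t)$. While $(1,1)$ is played, $b$ is constant and $y$ is a simple random walk, starting with $|y|\le2\sqrt H$.

Put $\psi(s)=b-\varphi_{n,D}(s)$. By (B.1), the margins by which the left and right seats prefer arm 1 are
$$\psi(s)+y+o(1)\qquad\text{and}\qquad\psi(s)-y+o(1). \tag{B.2}$$
For $|s-t|\le H+1$, we have $|I(n,D,s)|\le C/\log^4t$, and so
$$-\psi'(s)=I(n,D,s)+\frac12\sqrt{\frac A{n\log s}}-O\Big(\sqrt{\frac{\log t}t}\Big)\asymp\frac1{\log t}.$$
Since $\psi(t)=b+\sqrt{At\log t}$, the function $\psi$ has a zero $t_1$ with $t_1-t\asymp\sqrt t\log^{3/2}t$. Moreover,
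$$\psi(s)\asymp\frac{t_1-s}{\log t}\qquad(t_0\le s<t_1). \tag{B.3}$$
Let $t_2=\lfloor t_1-\log^{3/2}t\rfloor$.

**Lemma B.3.** *With conditional probability at least $t^{-1/2}\exp(-C\sqrt{\log t}\,\log\log t)$, every round in $[t_0,t_2)$ is of type $(1,1)$, and $|y|\le1$ at round $t_2$.*

*Proof.* By (B.2), it suffices that the walk satisfy $|y|\le\min(\psi/2,t^{2/3})$ throughout and end in $[-1,1]$.

First require $|y|\le1$ at round $u_0=\lfloor t_1-\log^4t\rfloor$. Since $u_0-t_0\asymp H$, this has probability at least $c/\sqrt H$. Given the endpoint, the steps are in uniformly random order. Apply Hoeffding's inequality for sampling without replacement [6] and a union bound. With probability at least $1/2$,
$$|y|\le1+C\sqrt{j\log t}\qquad\text{at round }u_0-j,\text{ for all }0\le j\le u_0-t_0 .$$
This meets the constraint, because (B.3) gives
$$\psi(u_0-j)\ge c\,\frac{\log^4t+j}{\log t}\ge c\,(\log^3t+\sqrt j\log t).$$

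Next divide $[u_0,t_2]$ into blocks. A block starting at distance $h$ from $t_1$ has length
$$\ell=\big\lfloor\min(h/2,\ c'h^2/\log^2t)\big\rfloor,$$
and the last block is cut off at $t_2$. By the local limit theorem and the reflection principle, a walk starting in $[-1,1]$ has probability at least $c/\sqrt\ell$ of ending the block in $[-1,1]$ while staying within $1+C\sqrt\ell$ of zero. For a small enough constant $c'$, this meets the constraint by (B.3).

There are $O(1+2^{-j}\log^2t)$ blocks with $h\in[2^j,2^{j+1})$. Since $\log^{3/2}t\le h\le\log^4t+1$, up to rounding, there are $O(\sqrt{\log t})$ blocks in total. Each succeeds with probability at least $c/\log^2t$. Multiplying the probabilities proves the lemma. ∎

### B.4 Proof of Theorem 2

Condition also on the event of Lemma B.3. For $k\ge0$, put
$$\Gamma_k=\sqrt r\,\big(\sqrt{n+k}-\sqrt n\big)\ge c\min\big(k,\sqrt{k\log t}\big).$$

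We first give a condition under which a seat stays on arm 2. Let $s\in[t,t+H]$ and $k\le2t/\log^4t$. Suppose that the seat's arm 1 has score $O(\log t)$ and at least $t/2$ plays, and that its arm 2 is in state $(n+k,D+e)$. Then
$$e\ge1-\Gamma_k/2\quad\Longrightarrow\quad\text{the seat plays arm 2 in round }s. \tag{B.4}$$
Indeed, $D=-\sqrt{rn}$ and $A\log s\ge r$, so $n+k$ times the index of arm 2 is at least $e+\Gamma_k\ge1+\Gamma_k/2$. The same multiple of the index of arm 1 is at most $C(n+k)\sqrt{\log t/t}=o(1+\Gamma_k)$.

Let $\omega=\psi(t_2)\asymp\sqrt{\log t}$. During the next $O(\omega)$ rounds, $\psi=\omega+o(1)$. We prescribe their outcomes in three stages.

1. The left seat loses each $(1,1)$ duel until it switches to arm 2. By (B.2), this takes $\omega+O(1)$ rounds. The right seat stays on arm 1, and its margin becomes $2\omega+O(1)$.
2. The left seat wins each $(2,1)$ duel until the right seat switches to arm 2. The left seat stays on arm 2 by (B.4). By (B.1), the right seat's margin falls by one per round, up to a total error of $o(1)$. This stage therefore takes $j=2\omega+O(1)$ rounds.
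3. The right seat wins the next $\lfloor j/2\rfloor$ duels. By (B.4), all of them are of type $(2,2)$.

All entries of $P$ lie in $(0,1)$, so these outcomes have probability at least $e^{-C\omega}$. Afterwards, both seats have $e\ge\omega/2$.

Let $Z_i$ be the left seat's net score in the next $i$ duels of type $(2,2)$. This is a simple random walk. By the law of the iterated logarithm, there is a constant $C$ such that, with probability at least $1/2$,
$$|Z_i|\le C\sqrt{i\log\log(i+16)}\qquad\text{for all }i .$$
For large $t$ and all $i\le t$, this bound is at most $\omega/2-1+\Gamma_i/2$. The term $\omega/2-1$ covers bounded $i$, and $\Gamma_i/2$ covers the rest.

After $i$ such duels, each seat has $k\ge i$ and $e\ge\omega/2-|Z_i|$. Since $\Gamma$ is increasing, induction using (B.4) shows that both seats play arm 2 for the next $\lfloor t/\log^4t\rfloor$ rounds. These rounds end before $t+H\le T$, and each adds $\Delta_2$ to the regret.

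Multiplying the probabilities from Lemma B.2, Lemma B.3 and this subsection, and using $t\asymp T$, proves Theorem 2. ∎
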